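\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dimL}{\operatorname{dim}_{\mathrm{L}}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\bd}{\bar\delta}

\begin{document}
\title{Extremal norms and the generic validity of Eden's conjecture for three-dimensional flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eden's conjecture asserts that the Lyapunov dimension of a global attractor is attained at an equilibrium or on a periodic orbit. We prove that there is an open and dense set of $C^2$ vector fields on a trapping region in $\RR^3$ in which the conjecture holds whenever the Lyapunov dimension lies strictly between two and three. No hyperbolicity is assumed. When no equilibrium attains the dimension we construct a Lipschitz extremal norm for the linearised flow, analogous to the Barabanov norm of a set of matrices. We use these norms to state a condition which forces the dimension to be attained on a single saddle orbit, and we show that this condition is open and dense.
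\\
\\
MSC-2020 codes: 37C45, 37C20, 37D25, 15A60.
\end{abstract}

\section{Introduction}
Let $N\subset\RR^3$ be a compact connected region with smooth boundary, and let $\XX$ be the space of $C^2$ vector fields on $N$ which point strictly inwards along $\partial N$, with the $C^2$ topology. Each $X\in\XX$ generates a semiflow $\varphi^t$ with global attractor $\bigcap_{t\geq 0}\varphi^t(N)$. For an ergodic invariant probability measure $\mu$ with Lyapunov exponents $\lambda_1\geq\lambda_2\geq\lambda_3$, let $d(\mu)$ be the largest number $j+s$, with $j\in\{0,1,2\}$ and $s\in[0,1]$, such that $\lambda_1+\cdots+\lambda_j+s\lambda_{j+1}\geq 0$. The \emph{Lyapunov dimension} of $X$ is
\[\dimL X:=\sup\{d(\mu)\colon \mu\text{ is ergodic}\}.\]
It bounds the Hausdorff dimension of the attractor from above, and it equals the supremum of the local Lyapunov dimensions of individual orbits \cite{DO,Led,Ed,Ku}. The supremum over $\mu$ is attained, and we call the ergodic measures which attain it \emph{maximising}.

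We shall say that $X$ has the \emph{Eden property} if some maximising measure is carried by an equilibrium or a closed orbit. A. Eden asked in 1989 whether this happens \cite[p.~98]{Ed}, and the affirmative answer is known as Eden's conjecture. It has been proved for particular equations, such as that of Lorenz, in which an equilibrium is maximising \cite{LKKK,Ku}, and it has been tested numerically for others \cite{AR,PG}. It cannot hold for every vector field, as Example 1 below shows. The expectation, recorded by M. Anikushin as the Periodicity Conjecture \cite{An}, is that it holds generically; see also the questions of J. Bochi in \cite{Bo}.

The closest generic results concern the maximisation of the average of a freely chosen function over a uniformly hyperbolic system. They are due to G. Contreras \cite{Co} and to Huang, Lian, Ma, Xu and Zhang \cite{HLMXZ}, and were recently extended to allow the system to vary along with the function \cite{HHJL}. For the Lyapunov exponent of the system itself there are results for expanding maps of the circle \cite{CLT,HXY}. We know of no generic result for the Lyapunov dimension, even among hyperbolic flows. In this problem the system need not be hyperbolic, the quantity to be maximised is not an average of a function on $N$, and it can be altered only by altering the dynamics.

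If $\dimL X<2$ then a standard application of the stable manifold theorem shows that every ergodic measure is carried by an equilibrium or an attracting closed orbit, so the Eden property is automatic. The range of interest for dissipative chaotic flows is $2<\dimL X<3$, and in this article we prove the generic form of the conjecture in that range. Our model is the work of I. D. Morris \cite{Mo} on the joint spectral radius. He showed that an optimal periodic product of matrices stays optimal under perturbation if every Barabanov norm strictly contracts its competitors.

Let $\cR$ be the set of all $X\in\XX$ such that $2<\dimL X<3$ and no equilibrium carries a maximising measure. For $X\in\cR$ put $\beta=1/(3-\dimL X)$ and define
\begin{equation}\label{Phi}
J^t(x):=\det D\varphi^t(x),\qquad \Phi^t(x):=J^t(x)^{\beta}\,\bigl(D\varphi^t(x)^{-1}\bigr)^{\tp}.
\end{equation}
With this choice of $\beta$ the maximal exponential growth rate of $\Phi^t$ is zero. By an \emph{extremal norm} for $X$ we mean a family of norms $\|\cdot\|_x$ on $\RR^3$, depending continuously on $x\in N$, such that
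\[\|\Phi^t(x)\xi\|_{\varphi^t(x)}\leq\|\xi\|_x\qquad\text{for all }x\in N,\ \xi\in\RR^3,\ t\geq 0.\]
Metrics and auxiliary functions which give such an inequality up to an arbitrarily small exponential loss are always available \cite{An,PG}. Exact extremal norms were constructed by Bochi and Garibaldi \cite{BG} for irreducible, strongly fibre-bunched cocycles over uniformly hyperbolic systems. Our first theorem needs none of these hypotheses:
\begin{theorem}\label{NORM}
Every $X\in\cR$ has an extremal norm which depends Lipschitz continuously on $x$. The set $\cR$ is open in $\XX$, and $\dimL$ is locally Lipschitz on $\cR$.
\end{theorem}

A \emph{trajectory} of $\Phi$ is a pair consisting of a full orbit $x\colon\RR\to N$ and vectors $\xi(t)\neq 0$ with $\xi(t+s)=\Phi^s(x(t))\xi(t)$. It is \emph{extremal} for a given extremal norm if $\|\xi(t)\|_{x(t)}$ is constant. We say that $X\in\cR$ satisfies the \emph{strong Eden hypothesis} if there is a hyperbolic closed orbit $P$ of saddle type, the \emph{characteristic orbit}, such that for every extremal norm all of the extremal trajectories lie over $P$. By Lemma \ref{support} below, $P$ then carries the only maximising measure. Like the strong finiteness hypothesis of \cite{Mo}, this condition is stable:
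\begin{theorem}\label{OPEN}
If $X\in\cR$ satisfies the strong Eden hypothesis with characteristic orbit $P$, then every $Y$ sufficiently close to $X$ satisfies it, with the continuation of $P$ as characteristic orbit.
\end{theorem}
It is also typical:
\begin{theorem}\label{DENSE}
The vector fields which satisfy the strong Eden hypothesis are dense in $\cR$.
\end{theorem}
The union of this set of vector fields with $\XX\setminus\overline{\cR}$ is therefore open and dense in $\XX$, which gives our main result:
\begin{corollary}\label{MAIN}
There is an open and dense set $\mathcal{U}\subset\XX$ such that every $X\in\mathcal{U}$ with $2<\dimL X<3$ has the Eden property. For such $X$ either an equilibrium is maximising, or there is exactly one maximising measure and it is carried by a hyperbolic closed orbit of saddle type.
\end{corollary}
We prove nothing about the borderline values $\dimL X=2$ and $\dimL X=3$, about flows in higher dimensions, or about density in the $C^r$ topology for $r>2$.

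In \S\ref{examples} we give examples which mark the limits of these statements. The three theorems are proved in \S\ref{proofs}, and in \S\ref{connections} we describe which parts of the argument come from earlier work.

\section{Examples}\label{examples}
The first two examples use a simple construction for which we claim no novelty. Let $f$ be Smale's horseshoe embedding of a disc into its interior, whose non-wandering set consists of a sink and of the maximal invariant subset of a square. Suppose that on the two relevant strips $f(x,y)=(\pm x/5+\text{const},\psi(y))$, where $\psi$ is piecewise affine with slopes $\pm 3$. Let $\Gamma$ be the invariant Cantor set of $\psi$, let $\Gamma_0\subset\Gamma$ be nonempty, closed and invariant, and let $w\geq 0$ be a smooth function with zero set $\Gamma_0$. Precompose $f$ with a diffeomorphism close to the identity which equals $(x,y)\mapsto(e^{-\varepsilon w(y)}x,y)$ near the square. Let $X\in\XX$ be a smooth suspension of the resulting map, with return time one, on a solid torus $N$.

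{\bf Example 1}. If $\Gamma_0$ contains no periodic point and $\varepsilon>0$ is small, then $X$ belongs to $\cR$ and lacks the Eden property.
\begin{proof}
By $\Omega$-stability the non-wandering set of the new map still consists of a sink and a horseshoe, and the latter is a contracting skew product over $\psi|_\Gamma$. The sink gives $d(\mu)=1$. Since the derivative on the horseshoe is triangular, an ergodic measure $\mu$ lying over a $\psi$-invariant measure $\nu$ has
\[d(\mu)=2+\frac{\log 3}{\log 5+\varepsilon\int w\,d\nu}.\]
Every ergodic $\nu$ occurs, so $\mu$ is maximising exactly when $\nu(\Gamma_0)=1$.
\end{proof}

{\bf Example 2}. If $\Gamma_0$ consists of the two fixed points of $\psi$, then $X$ has the Eden property but does not satisfy the strong Eden hypothesis.
\begin{proof}
By the same formula there are two maximising measures, both carried by closed orbits.
\end{proof}

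{\bf Example 3}. Let $N$ be an embedded copy of $\mathbb{T}^2\times[-1,1]$ and let $X(\theta_1,\theta_2,r)=(1,\sqrt2,-r)$. Then $\dimL X=2$ and $X$ lacks the Eden property.
\begin{proof}
The only invariant measure has exponents $0,0,-1$, and there are no equilibria or closed orbits.
\end{proof}
In Example 3 the maximising measure is not hyperbolic. This is the feature of the borderline cases which places them outside our method.

\section{Proofs of Theorems \ref{NORM}, \ref{OPEN} and \ref{DENSE}}\label{proofs}

\subsection{Preliminaries}
We use the subadditive variational principle (see \cite{Sch} and \cite[Appendix A]{Mo3}): for a continuous linear cocycle $B^t$ over a continuous semiflow on a compact metric space, the \emph{growth rate} $\lim_{t\to\infty} t^{-1}\log\max_x\|B^t(x)\|$ is the maximum of the top Lyapunov exponent over all ergodic measures. The Euclidean norm is written $|\cdot|$, and norms of matrices are Euclidean operator norms.

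Fix $X\in\cR$. Since $\dimL X<3$ there is $t>0$ with $J^t<1$ on $N$. The function $f=t^{-1}\int_0^t\log J^s\,ds$ satisfies $\dv X+\langle X,\nabla f\rangle=t^{-1}\log J^t<0$. After smoothing $f$ we see that $X$ has negative divergence with respect to a smooth volume form $e^f dx$. By \cite{DM}, some smooth diffeomorphism of $N$ carries this form to a constant multiple of Lebesgue measure. All of our assertions are invariant under such a change of coordinates, so we assume from now on that $\dv X<0$.

For $Y$ close to $X$ and any $\beta>1$ define $J^t$ and $\Phi^t$ by \eqref{Phi}, using the semiflow of $Y$. The trajectories of $\Phi$ are the nonzero full solutions of the \emph{$(Y,\beta)$-system}
\[\dot x=Y(x),\qquad \dot\xi=\bigl(\beta\dv Y(x)-DY(x)^{\tp}\bigr)\xi.\]
Omitting $t$ and $x$ from the notation, we have
\begin{equation}\label{ids}
\begin{gathered}
\langle\Phi\xi,D\varphi\,\eta\rangle=J^{\beta}\langle\xi,\eta\rangle,\qquad
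D\varphi\,\eta\times D\varphi\,\eta'=J^{1-\beta}\,\Phi(\eta\times\eta'),\\
\Phi\xi\times\Phi\xi'=J^{2\beta-1}D\varphi(\xi\times\xi').
\end{gathered}
\end{equation}
For ergodic $\mu$ put $\Sigma=\lambda_1+\lambda_2+\lambda_3=\int\dv Y\,d\mu<0$ and $b(\mu)=\lambda_3/\Sigma$, and let $b(Y)=\sup_\mu b(\mu)$. If $b(\mu)\geq 1$ then $d(\mu)=3-1/b(\mu)$, and otherwise $d(\mu)<2$. In particular $b:=b(X)=1/(3-\dimL X)>1$. The top exponent of $\Phi$ with respect to $\mu$ is $(\beta-b(\mu))\Sigma$. Hence the growth rate of $\Phi$ is zero when $\beta=b(Y)$, and is negative if and only if $\beta>b(Y)$. Having negative growth rate is an open condition, so $b(Y)$ is upper semicontinuous in $Y$.

Consider the $(X,b)$-system. Over the compact set of equilibria $\Phi$ has negative growth rate, because $X\in\cR$. We claim that $\wedge^2\Phi$ has negative growth rate over all of $N$; this is the analogue of the rank one property of \cite{Mo}. It suffices to consider an ergodic measure which is not carried by an equilibrium, and which therefore has a zero exponent. If $\lambda_1>0$ then $\lambda_2=0$ and $\lambda_1=(b(\mu)-1)|\Sigma|$, so in all cases $\lambda_1\leq(b-1)|\Sigma|$. By \eqref{ids} the top exponent of $\wedge^2\Phi$ is $(2b-1)\Sigma+\lambda_1\leq b\Sigma<0$, as claimed.

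Choose $\theta>0$ such that these two growth rates, and that of $(J^t)^{b-1}$, are less than $-2\theta$. Choose $k\geq 2$ with $k\theta>2\max\|DX\|$. Take $T\geq1$ large, and put $A=\theta T$ and $h=A/(1000k)$. Then there are $r_0>0$ and a bounded neighbourhood $\cV$ of $(X,b)$ in $\XX\times\RR$ such that for all $(Y,\beta)\in\cV$, $x\in N$ and $t\in[T,2T]$,
\begin{gather}
\|\Phi^t(x)\|\leq e^{h},\qquad \|D\varphi^t(x)\|\leq e^{kA},\label{S1}\\
\|\wedge^2\Phi^t(x)\|\leq e^{-2A},\qquad J^t(x)^{\beta-1}\leq e^{-2A},\label{S2}\\
\|\Phi^t(x)\|\leq e^{-2A}\quad\text{if }|Y(x)|\leq r_0.\label{S3}
\end{gather}
Below, the positive constants $C$ and $c$, and those implied by $O(\cdot)$, depend only on these data and may change from line to line. We take $\cV$ small enough that $\dv Y\leq -c$, $\beta\geq 1+c$ and $\dist(\varphi^T(N),\partial N)\geq c$ throughout.

\subsection{Proof of Theorem \ref{NORM}: construction of the norm}
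Let $Z=N\times\RR\mathbb{P}^2$. We write its points as $z=(x,v)$, where $v$ is a unit vector defined up to sign, and use the metric $|x-x'|+\min_\pm|v\pm v'|$. The $(Y,\beta)$-system induces a semiflow $\hat\varphi^t$ on $Z$, generated by a Lipschitz vector field. A \emph{chain} is a sequence of points $z_j=(x_j,v_j)$ and times $t_j\in[T,2T]$. Its \emph{errors} and \emph{gains} are
\[\delta_j:=\dist(\hat\varphi^{t_j}z_j,z_{j+1}),\qquad a_j:=\log|\Phi^{t_j}(x_j)v_j|\leq h.\]
To a periodic chain we attach the \emph{weights}
\[w_j:=\sup_{l\leq j\leq m}\exp\Bigl(-k\sum_{i=l}^{m-1}(a_i+8h)\Bigr)\in[1,\infty].\]
These measure how far the chain is from being uniformly hyperbolic at the index $j$. Lengthening an interval by one step increases the sum by at most $9h$, so $w_{j\pm1}\leq e^{A/100}w_j$.

\begin{lemma}\label{closing}
There is $\rho>0$ with the following property. Let $(Y,\beta)\in\cV$, and let a chain of period $n$ have finite weights and satisfy $w_j^{10}\delta_j\leq\rho$ for all $j$. Then there are $n$-periodic sequences $z_j'$, $t_j'$ with $\hat\varphi^{t_j'}z_j'=z_{j+1}'$, whose gains $a_j'$ satisfy
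\[\sum_{j=0}^{n-1}\bigl(\dist(z_j,z_j')+|t_j-t_j'|+|a_j-a_j'|\bigr)\leq C\sum_{j=0}^{n-1}w_j^{10}\delta_j.\]
If $\beta\geq b(Y)$ then $\sum_{j=0}^{n-1} a_j'\leq 0$.
\end{lemma}
\begin{proof}
Write $Y_j=Y(x_j)$, $\Phi_j=\Phi^{t_j}(x_j)$, $D_j=D\varphi^{t_j}(x_j)$ and $J_j=\det D_j$. Choose signs $\epsilon_j$ with $e^{-a_j}\Phi_jv_j=\epsilon_jv_{j+1}+O(\delta_j)$, and note that $D_jY_j=Y_{j+1}+O(\delta_j)$. Put $\bd_j=\sum_{i\in\ZZ}e^{-A|i-j|/2}\delta_i$. Then $\delta_j\leq\bd_j$ and $\bd_{j\pm1}\leq e^{A/2}\bd_j$. Because the weights vary slowly,
\[w_j^{10}\bd_j\leq C\rho,\qquad \sum_{j=0}^{n-1} w_j^{10}\bd_j\leq C\sum_{j=0}^{n-1} w_j^{10}\delta_j.\]
By \eqref{S2} and the definition of $w_j$, each of the three sequences
\[c_j^{s}=J_j^{\beta}e^{-a_j},\qquad c_j^{u}=J_j^{\beta-1}e^{-a_j},\qquad c_j^{v}=\|\wedge^2\Phi_j\|e^{-2a_j}\]
satisfies $c_l\cdots c_{m-1}\leq w_je^{-A(m-l)}$ whenever $l\leq j\leq m$. Summing geometric series gives the following fact.
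\begin{itemize}
\item[$(*)$] Let $(Q_j)$ be periodic linear maps whose norms are bounded by one of these sequences, and let $(r_j)$ be periodic with $|r_j|\leq w_j^{m}\bd_j$, where $0\leq m\leq 10$. Then each of the recurrences $s_{j+1}=Q_js_j+r_j$ and $s_j=Q_js_{j+1}+r_j$ has a unique periodic solution, and $|s_j|\leq Cw_j^{m+1}\bd_j$.
\end{itemize}

We first show that the chain keeps away from the equilibria. Let $m\geq 0$ be least such that $|Y_{j+m}|>r_0$. By \eqref{S3} we have $e^{kAm}\leq w_j$, and in particular $m$ is finite. Since $|Y_{i+1}|\leq e^{kA}|Y_i|+C\delta_i$ we obtain $r_0\leq w_j(|Y_j|+C\bd_j)$. For small $\rho$ this gives $|Y_j|\geq r_0/(2w_j)$. Next, \eqref{ids} gives $\langle v_{j+1},Y_{j+1}\rangle=\epsilon_jc_j^s\langle v_j,Y_j\rangle+O(\delta_j)$, so by $(*)$
\begin{equation}\label{perp}
|\langle v_j,Y_j\rangle|\leq Cw_j\bd_j\leq\tfrac12|Y_j|.
\end{equation}

We now look for points $x_j'=x_j+\eta_j$ with $\eta_j\perp Y_j$. By \eqref{perp} the numbers $p_j=\langle v_j,\eta_j\rangle$ and $q_j=\langle v_j,Y_j\times\eta_j\rangle$ are linear coordinates on the plane $Y_j^\perp$, and $|\eta_j|\leq C(|p_j|+w_j|q_j|)$. Consider the box of periodic sequences with
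\[|p_j|\leq Bw_j\bd_j,\qquad |q_j|\leq B^2w_j^2\bd_j,\]
where $B\geq1$ is a large constant and $\rho$ is then chosen with $B^4\rho$ small. In this box $|\eta_j|\leq CB^2w_j^3\bd_j$, so $|\eta_j|+\delta_j$ is a small multiple of $|Y_{j+1}|$. The orbit of $x_j+\eta_j$ therefore crosses the plane $x_{j+1}+Y_{j+1}^\perp$ at a point $x_{j+1}+\eta_j^+$, at a unique time $t_j+\tau_j$ close to $t_j$. Both depend continuously on $\eta_j$, and
\[|\tau_j|\leq CB^2w_j^4\bd_j,\qquad \eta_j^+=D_j\eta_j+\tau_jY_{j+1}+O(\delta_j+|\eta_j|^2+\tau_j^2).\]
By the choice of $\rho$ the last error is $O(\bd_j)$, with a constant independent of $B$. The same is true of $\tau_j\langle v_{j+1},Y_{j+1}\rangle$ and of $|\eta_j|\langle v_j,Y_j\rangle$. The identity $v\times(Y\times\eta)=\langle v,\eta\rangle Y-\langle v,Y\rangle\eta$ thus gives $Y_j\times\eta_j=q_jv_j+O(|p_j|+\bd_j)$. By the first two identities in \eqref{ids}, the coordinates $p_j^+,q_j^+$ of $\eta_j^+$ in the plane $Y_{j+1}^\perp$ satisfy
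\[p_j^+=\epsilon_jc_j^sp_j+r_j,\qquad q_j=\epsilon_jc_j^uq_j^++r_j',\]
where $r_j=O(\bd_j)$ and $r_j'=O(Bw_j\bd_j)$. Send $(p,q)$ to the periodic solution $(\tilde p,\tilde q)$ of
\[\tilde p_{j+1}=\epsilon_jc_j^s\tilde p_j+r_j,\qquad \tilde q_j=\epsilon_jc_j^u\tilde q_{j+1}+r_j'.\]
By $(*)$ this continuous map sends the box into itself if $B$ is large. At a fixed point, which exists by Brouwer's theorem, we have $\eta_j^+=\eta_{j+1}$ for all $j$. Put $t_j'=t_j+\tau_j$, and regard $B$ as a constant from now on.

It remains to find the directions. Let $R_j=I+O(\delta_j)$ be a rotation which takes $e^{-a_j}\Phi_jv_j$ to $\epsilon_jv_{j+1}$. Use the charts $\zeta\mapsto[v_j+\zeta]$, $\zeta\perp v_j$, on $\RR\mathbb{P}^2$. The projective action of $R_j\Phi_j$ sends $0$ to $0$, and its derivative $Q_j$ at that point has norm at most $c_j^v$. The matrix $\Phi^{t_j'}(x_j')$ differs from $R_j\Phi_j$ by $O(w_j^4\bd_j)$, so it acts as
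\[\zeta\mapsto Q_j\zeta+O(w_j^4\bd_j+|\zeta|^2).\]
The same fixed point argument, in a box $|\zeta_j|\leq B'w_j^5\bd_j$ and with $\rho$ reduced if necessary, gives a periodic sequence of directions. Each summand in the statement is now $O(w_j^5\bd_j)$, which proves the estimate. Finally, $\exp(\sum a_j')$ is the modulus of an eigenvalue of $\Phi$ around a closed orbit, and so is at most one when $\beta\geq b(Y)$.
\end{proof}

\begin{lemma}\label{bounded}
There are constants $K,L>0$ such that if $(Y,\beta)\in\cV$ and $\beta\geq b(Y)$, then every finite chain $z_0,\ldots,z_n$ satisfies $\sum_{j=0}^{n-1}(a_j-L\delta_j)\leq K$.
\end{lemma}
\begin{proof}
Let $C$ and $\rho$ be as in Lemma \ref{closing}, and choose $\rho'>0$ with $e^{A/10}\rho'\leq\min\{\rho/2,1/(2C)\}$. Cover $Z$ by $n_0$ sets of diameter at most $\rho'$. Put $K=n_0(1+h)$, and choose $L\geq Ce^{10kK}$ so large that $e^{10kK}(K+h)/L\leq\rho/2$.

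Suppose that the assertion fails, and take a counterexample with $n$ minimal. Write $S(l,m)=\sum_{j=l}^{m-1}(a_j-L\delta_j)$. Every shorter subchain has sum at most $K$, while $S(0,n)>K$. Hence $S(0,m)$ and $S(l,n)$ are always nonnegative, and $S(l,m)>-K$ for all $l\leq m$. In particular $\delta_j\leq(K+h)/L$.

Call an interval $[l,m]$ \emph{bad} if $S(l,m)<-8h(m-l)$, and call an index \emph{good} if it is not an endpoint of a bad interval. Then $0$ and $n$ are good. We claim that $S(i,i')\leq h$ when $i<i'$ are consecutive good indices. This is clear if $i'=i+1$. Otherwise every index strictly between $i$ and $i'$ is an endpoint of a bad interval. That interval may be taken inside $[i,i']$, because a part which protrudes beyond a good index is not bad and can be removed. A minimal cover of these indices by bad intervals splits into two families, each consisting of disjoint intervals, and one of the families covers at least half of the indices. A bad interval $[l,m]$ contains at most $2(m-l)$ indices, so this family has total length at least $(i'-i-1)/4\geq(i'-i)/8$. All other steps contribute at most $h$ each. Thus $S(i,i')\leq 0$, and the claim follows.

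For $m=0,\ldots,n_0$ let $i_m$ be the first good index with $S(0,i_m)\geq m(1+h)$. By the claim $S(0,i_m)\leq m(1+h)+h$. Among these $n_0+1$ indices there are therefore two, $i<i'$, with
\[S(i,i')\geq 1,\qquad \dist(z_i,z_{i'})\leq\rho'.\]
Repeat $z_i,\ldots,z_{i'-1}$ periodically. This increases the last error by at most $\rho'$ and leaves the others unchanged. Since $i$ and $i'$ are good, the weight at the junction is $1$, so the weight attached to the last error is at most $e^{A/100}$. Splitting intervals at the junctions and using $S(l,m)>-K$ shows that every weight is at most $e^{kK}$. By the choice of $L$ and $\rho'$, Lemma \ref{closing} applies and gives
\[0\geq\sum a_j'\geq\sum_{j=i}^{i'-1}\bigl(a_j-Ce^{10kK}\delta_j\bigr)-\tfrac12\geq S(i,i')-\tfrac12>0,\]
a contradiction.
\end{proof}

Let $(Y,\beta)$ be as in Lemma \ref{bounded}. Define $|\xi|^*_x$ to be the supremum of $|\xi|$ and of all the numbers
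\[\exp\Bigl(-L|x-x_0|-L\sum_{j=1}^{n-1}|\varphi^Tx_{j-1}-x_j|\Bigr)\,\bigl|\Phi^T(x_{n-1})\cdots\Phi^T(x_0)\xi\bigr|,\]
where $n\geq 1$ and $x_0,\ldots,x_{n-1}\in N$. Applying the lemma to the chain which follows the direction of $\xi$ gives $|\xi|\leq|\xi|_x^*\leq e^K|\xi|$. Directly from the definition, $|\cdot|_x^*$ is a norm and
\[|\xi|_x^*\leq e^{L|x-y|}|\xi|_y^*,\qquad |\Phi^T(x)\xi|^*_{\varphi^Tx}\leq|\xi|_x^*.\]
It follows that the norms $\|\xi\|_x:=\max_{0\leq t\leq T}|\Phi^t(x)\xi|^*_{\varphi^tx}$ are not increased by any $\Phi^t$, and that they satisfy
\begin{equation}\label{adm}
|\xi|\leq\|\xi\|_x\leq C_0|\xi|,\qquad \bigl|\|\xi\|_x-\|\xi\|_y\bigr|\leq C_0|x-y|\,|\xi|
\end{equation}
with a constant $C_0$ which is uniform over $\cV$. We call a family of norms satisfying \eqref{adm} \emph{admissible}. Taking $(Y,\beta)=(X,b)$ proves the first assertion of Theorem \ref{NORM}.

\subsection{Proof of Theorem \ref{NORM}: continuity}
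To prove that $\dimL$ is lower semicontinuous we need closed orbits which are nearly maximising. We construct them in the sharper form required for Theorem \ref{DENSE}.

\begin{lemma}\label{support}
For any extremal norm of a vector field in $\cR$, some extremal trajectory passes over each point in the support of each maximising measure $\mu$.
\end{lemma}
\begin{proof}
The logarithm of the operator norm of $\Phi^t(x)$ from $\|\cdot\|_x$ to $\|\cdot\|_{\varphi^tx}$ is continuous in $x$ and nonpositive. By subadditivity its integral is at least $t$ times the top exponent of $\mu$, which is zero. It therefore vanishes on the support of $\mu$. Given $x$ in the support, take a vector at $\varphi^{-n}x$ whose norm is preserved for time $2n$, normalise it, and pass to a limit as $n\to\infty$.
\end{proof}

For $(Y,\beta)\in\cV$ let $\cH(Y,\beta)\subset Z$ be the union of the projections to $Z$ of all trajectories such that $|\xi(t')|\geq|\xi(t)|/(3C_0)$ whenever $t\leq t'$.

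\begin{lemma}\label{hyp}
There is $r_1>0$ such that the following hold for all $(Y,\beta)\in\cV$.
\begin{itemize}
\item[(a)] If $(x,v)\in\cH(Y,\beta)$ then $|Y(x)|\geq c$ and $v\perp Y(x)$.
\item[(b)] If $z=(x,v)$ and $z'=(x',v')$ lie in $\cH(Y,\beta)$ then $\dist(z,z')\leq C|x-x'|$.
\item[(c)] Let $(x(s),v(s))$ be an orbit in $\cH(Y,\beta)$. Let an orbit of $Y$ have the form $y(t)=x(s(t))+\eta(t)$ for $t_1\leq t\leq t_2$, where $s$ is $C^1$, $\eta(t)\perp Y(x(s(t)))$ and $|\eta(t)|\leq r_1$. If $\varepsilon>0$ and $|\eta(t_1)|,|\eta(t_2)|\leq\varepsilon$, then
\[|\dot s(t)-1|\leq C|\eta(t)|,\qquad |\eta(t)|\leq C\varepsilon\bigl(e^{-c(t-t_1)}+e^{-c(t_2-t)}\bigr).\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) By \eqref{S3}, the number of consecutive points $\varphi^{jT}x$ at which $|Y|\leq r_0$ is bounded. By \eqref{S1}, $|Y|$ grows by a bounded factor at each step, so $|Y(x)|\geq c$. By \eqref{ids} the quantity $\langle\xi(t),Y(x(t))\rangle$ grows exponentially as $t\to-\infty$ unless it is zero. Since $\xi(t)$ is bounded for $t\leq 0$, it is zero.

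(b) Let $(x_j,\xi_j)$ and $(x_j',\xi_j')$ be the two trajectories at time $-jT$, with $\xi_0=v$ and $\xi_0'=v'$. The vectors $\xi_j$, $\xi_j'$ are bounded for $j\geq0$. Put $r_j=|x_j-x_j'|$ and $\Pi_j=J^T(x_1)\cdots J^T(x_j)$. By \eqref{S1} we have $\|D\varphi^T(x_j)^{-1}\|\leq e^hJ^T(x_j)^{-\beta}$, so $r_j\leq e^{2h}J^T(x_j)^{-\beta}r_{j-1}$ provided that $r_{j-1}\leq c$. The sequence $e^{2hj}\Pi_j^{-\beta}$ is increasing and $N$ is bounded, so
\[r_j\leq Ce^{2hj}\Pi_j^{-\beta}\,|x-x'|\qquad\text{for all }j\geq 0.\]
By (a), $\xi_j\times\xi_j'=\omega_jY(x_j)+O(r_j)$ for some bounded scalars $\omega_j$. The last identity in \eqref{ids} gives $\omega_{j-1}=J^T(x_j)^{2\beta-1}\omega_j+O(r_j)$. Iterating this and using \eqref{S2},
\[|\omega_0|\leq C\sum_{j\geq1}\Pi_j^{2\beta-1}r_j\leq C|x-x'|\sum_{j\geq1}e^{2hj}\Pi_j^{\beta-1}\leq C|x-x'|.\]
Hence $|v\times v'|\leq C|x-x'|$.

(c) Differentiating $\langle\eta,Y(x(s))\rangle=0$ and using (a) gives $\dot s=1+O(|\eta|)$. We may thus take $s\in[s_1,s_2]$ as the time variable, and then $\eta'=DY\eta+\sigma Y+O(|\eta|^2)$ for some scalar function $\sigma$. Here $Y$ and $DY$ are evaluated at $x(s)$. Put $\alpha=-\langle DYv,v\rangle$, so that
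\begin{gather*}
v'=-DY^{\tp}v-\alpha v,\qquad (\log|\xi|)'=\alpha+\beta\dv Y,\\
(Y\times\eta)'=(\dv Y-DY^{\tp})(Y\times\eta)+O(|\eta|^2).
\end{gather*}
Let $p=\langle v,\eta\rangle$ and $q=\langle v,Y\times\eta\rangle$. By (a), $|\eta|$ is comparable to $|p|+|q|$ and $Y\times\eta=qv+O(|p|)$. Hence
\[p'=-\alpha p+O(|\eta|^2),\qquad q'=(\alpha+\dv Y)q+O(|p|+|\eta|^2).\]
By the definition of $\cH(Y,\beta)$, and since $\beta\geq1+c$, there is a constant $c_1>0$ such that the integrals of $\alpha$ and of $\alpha+\dv Y$ over any interval of length $l$ are at least $c_1l-C$. Let
\[W(s)=\varepsilon\bigl(e^{-c_1(s-s_1)/2}+e^{-c_1(s_2-s)/2}\bigr),\qquad \Theta=\max|\eta|/W.\]
Integrating the equation for $p$ forwards from $s_1$, and then the equation for $q$ backwards from $s_2$, gives $|p|+|q|\leq C(1+r_1\Theta)W$. If $r_1$ is small it follows that $\Theta\leq C$.
\end{proof}

Fix an admissible extremal norm $\|\cdot\|_x$ for $X$. Its extremal trajectories project to a nonempty compact invariant set $\hat M\subset\cH(X,b)$, which in turn projects to a set $M\subset N$. Since $|X|\geq c$ on $M$, we may fix $t_0>0$ with the following property: along any orbit arc of duration $2t_0$ which passes close to $M$, the squared distance to any point close to that arc is a strictly convex function of time.

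\begin{lemma}\label{orbit}
For every $\varepsilon>0$ there exist $g\in(0,\varepsilon)$, $E\in[0,\varepsilon g]$ and a trajectory $(P(s),\xi_P(s))$ of the $(X,b)$-system such that $P$ is a closed orbit of some period $\ell$ lying within $\varepsilon$ of $M$,
\[\xi_P(s+\ell)=\pm e^{-E}\xi_P(s),\]
and $|P(s)-P(s')|\geq 3g$ whenever $s$ and $s'$ are at least $t_0$ apart in $\RR/\ell\ZZ$.
\end{lemma}
\begin{proof}
If $M$ contains a closed orbit then we take that orbit, with $E=0$ and $g$ small; its lift to $\hat M$ has the same period by Lemma \ref{hyp}(b). Suppose that $M$ contains none. By a \emph{loop} we mean a cyclic concatenation of finitely many orbit arcs in $M$. Its \emph{length} $\ell$ is the total duration of the arcs, and its \emph{cost} $\Delta$ is the sum of the sizes of the jumps between them.

Fix a large integer $Q$. We first show, following \cite{BQ}, that there are loops with $\ell\geq t_0$ and with $\Delta\ell^Q$ arbitrarily small. Partition $M$ into finitely many sets of small diameter, and let $\cW_m$ be the set of itineraries of length $m$ of points of $M$ under $\varphi^T$. By submultiplicativity there is $H\geq0$ such that $e^{Hm}\leq\#\cW_m\leq e^{Hm+o(m)}$. Form a directed graph on $\cW_m$ by drawing an edge from $u$ to $u'$ when $uu'\in\cW_{2m}$. If this graph has no cycle of length at most $n$, then a path with $n$ vertices has no repeated vertex and is determined by its set of vertices. In that case
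\[e^{Hmn}\leq\#\cW_{mn}\leq\binom{\#\cW_m}{n}\leq\Bigl(\frac{e\,\#\cW_m}{n}\Bigr)^n,\]
and so $n\leq e^{o(m)}$. There is therefore a cycle $u_1,\ldots,u_n$ with $n\leq e^{o(m)}$. Choose $x_i\in M$ with itinerary $u_iu_{i+1}$, reading indices modulo $n$. The orbits of $\varphi^{mT}x_i$ and $x_{i+1}$ stay close during $[0,(m-1)T]$. By the implicit function theorem they are related as in Lemma \ref{hyp}(c), with $|s(t)-t|\leq1$. Putting $t_*=\lfloor m/2\rfloor T$, we obtain $s_i\in[-1,1]$ such that
\[|\varphi^{mT+t_*+s_i}x_i-\varphi^{t_*}x_{i+1}|\leq Ce^{-cm}.\]
The arcs $\{\varphi^tx_i\colon t_*\leq t\leq mT+t_*+s_i\}$ form a loop with $\ell\leq e^{o(m)}$ and $\Delta\leq e^{-cm+o(m)}$, as required.

Take such a loop, of length $\ell_0$, and consider all loops with length in $[t_0/2,\ell_0]$. Their costs are bounded away from zero, since otherwise Gronwall's inequality and compactness would produce a closed orbit in $M$. Choose among them a loop $x(s)$ for which $\Delta\ell^Q$ is at most twice the infimum. We may assume that its cost $\Delta$ is as small as we wish, and then, for the same reason, $\ell\geq T$. If $s$ and $s'$ are at least $t_0/2$ apart in $\RR/\ell\ZZ$, then the shorter stretch between them forms a loop of length at most $\ell/2$ and of cost at most $\Delta+|x(s)-x(s')|$. By near-minimality,
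\begin{equation}\label{sep}
|x(s)-x(s')|\geq(2^{Q-1}-1)\Delta.
\end{equation}

Lift the loop to $\hat M$ and sample it at equal time steps in $[T,2T]$. By Lemma \ref{hyp}(b) and Gronwall's inequality this gives a periodic chain with $\sum\delta_j\leq C\Delta$. The function $u(x,v)=\log\|v\|_x$ is Lipschitz on $Z$, and by extremality
\[a_j=u(z_j)-u(\hat\varphi^{t_j}z_j)=u(z_j)-u(z_{j+1})+O(\delta_j).\]
For small $\Delta$ the weights are thus at most $C_0^k$, and $\sum a_j\geq-C\Delta$. Lemma \ref{closing} gives a closed orbit $P$ with $0\leq E=-\sum a_j'\leq C\Delta$. After a change of parameter which alters time differences within a period by at most $C\Delta$, this orbit stays within $C\Delta$ of the loop. By \eqref{sep} it has the required separation with $3g=(2^{Q-1}-1-2C)\Delta$. It remains to choose $Q$ large and then $\Delta$ small.
\end{proof}

Let $P$ be given by Lemma \ref{orbit} with $\varepsilon$ small, and put
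\[E'=\frac{E}{\int_0^\ell|\dv X(P(s))|\,ds}\leq CE,\qquad \tilde\xi(s)=\xi_P(s)\exp\Bigl(E'\int_0^s|\dv X(P(r))|\,dr\Bigr).\]
Then $(P,\tilde\xi)$ is a trajectory of the $(X,b-E')$-system and is periodic up to sign. We write $\hat P$ for its projection to $Z$. The function $\log\|\tilde\xi(s)\|_{P(s)}$ is the sum of a nonincreasing and a nondecreasing function, each of which changes by $E$ over a period. Hence
\begin{equation}\label{osc}
\text{the oscillation of }\log\|\tilde\xi(s)\|_{P(s)}\text{ is at most }E.
\end{equation}
In particular $\hat P\subset\cH(X,b-E')$, so $\tilde\xi\perp X$ along $P$.

Whenever a $(Y,\beta)$-system has a trajectory over a closed orbit which is periodic up to sign, the eigenvalues of $D\varphi^\ell$ on that orbit are $1$, $\pm (J^\ell)^\beta$ and $\pm (J^\ell)^{1-\beta}$. The orbit is then a hyperbolic saddle, and its invariant measure has $b(\mu)=\beta$. Thus $X$ has hyperbolic closed orbits with $b(\mu)$ arbitrarily close to $b$. These persist under perturbation with continuously varying eigenvalues, so $b(Y)$ is lower semicontinuous at $X$, and hence continuous there. For $Y$ close to $X$ we therefore have $(Y,b(Y))\in\cV$. By \eqref{S3} such a $Y$ belongs to $\cR$, and it has an admissible extremal norm.

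Finally let $Y,Y'$ be close to $X$, let $\|\cdot\|_x$ be an admissible extremal norm for $Y$, and let $(y,\zeta)$ be a nonzero solution of the $(Y',\beta)$-system with $\beta\geq b(Y)$. Comparing it over a short time with the solution of the $(Y,b(Y))$-system through the same point, and using \eqref{adm}, we find that almost everywhere
\begin{equation}\label{compare}
\frac{d}{dt}\log\|\zeta\|_y\leq C\bigl(|Y'(y)-Y(y)|+\|DY'(y)-DY(y)\|\bigr)-c\,(\beta-b(Y)).
\end{equation}
Hence $b(Y')\leq b(Y)+C\|Y'-Y\|_{C^1}$. Exchanging $Y$ and $Y'$ completes the proof of Theorem \ref{NORM}.

\subsection{Proof of Theorem \ref{OPEN}}
By comparing two extremal norms along an extremal trajectory we can reduce the strong Eden hypothesis to a statement about one norm.
\begin{lemma}\label{onenorm}
Let $Y\in\cR$ and let $P$ be a closed orbit of $Y$. If all extremal trajectories of one extremal norm $\|\cdot\|$ lie over $P$, then the same is true for every extremal norm $\|\cdot\|'$.
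\end{lemma}
\begin{proof}
Since $\wedge^2\Phi$ has negative growth rate, $\Phi$ has at most one eigenvalue of modulus one around $P$. The extremal trajectories of $\|\cdot\|$ therefore project to a single closed orbit $\hat P\subset Z$. Let $(x,\xi)$ be an extremal trajectory of $\|\cdot\|'$, with projection $z(t)$ to $Z$. The function $m(t)=\log\|\xi(t)\|_{x(t)}$ is bounded and nonincreasing, so it converges as $t\to\pm\infty$. The $\alpha$- and $\omega$-limit sets of $z(t)$ thus consist of projections of extremal trajectories of $\|\cdot\|$, and both equal $\hat P$. Up to an additive constant $m(t)$ equals $\Psi(z(t))$, where $\Psi(x,v)=\log(\|v\|_x/\|v\|'_x)$ is continuous on $Z$. The two limits of $m$ are therefore equal. Hence $m$ is constant and $x(t)\in P$.
\end{proof}

Let $X$ satisfy the strong Eden hypothesis with characteristic orbit $P$. Since $P$ is hyperbolic it has a neighbourhood $U$ such that, for every $Y$ close to $X$, the only full orbit of $Y$ in $U$ is the continuation of $P$. For each such $Y$ choose an admissible extremal norm. By Lemma \ref{onenorm} it suffices to show that its extremal trajectories lie over $U$ when $Y$ is close enough to $X$.

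If not, there are $Y_n\to X$ and extremal trajectories $(x_n,\xi_n)$ with $x_n(0)\notin U$ and $|\xi_n(0)|=1$. By \eqref{adm} and the Arzel\`a--Ascoli theorem we may assume that the norms converge, and also that $(x_n(0),\xi_n(0))$ converges. Since $b(Y_n)\to b$, the limiting norm is extremal for $X$, and the trajectories converge to one of its extremal trajectories. This trajectory does not lie over $P$, which contradicts the hypothesis and proves the theorem.

\subsection{Proof of Theorem \ref{DENSE}}
Since $\cR$ is open we may assume that $X$ is $C^\infty$. In this subsection the constants may also depend on higher derivatives of $X$. Let $\kappa>0$ be small, and let $\Theta$ be large in a manner which depends on $\kappa$ and is specified below. Take $P$, $g$ and $E$ from Lemma \ref{orbit}, and put
\[g_1=g/\Theta,\qquad \gamma=\kappa g_1.\]
By choosing $\varepsilon$ small in that lemma we arrange that $g\leq r_1$ and $E,E'\leq\gamma/2$.

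If $\dist(x,P)\leq g$, then any two points of $P$ nearest to $x$ are at most $2g$ apart, so their parameters differ by less than $t_0$. By the choice of $t_0$ the nearest point $\pi(x)$ is unique. By the implicit function theorem $\nu(x)=x-\pi(x)$ is smooth on this tube, and its first two derivatives are bounded independently of $P$. Fix a smooth function $\chi$ which equals $1$ near $0$ and vanishes on $[1/2,\infty)$, and define
\[Y(x)=X(x)+\gamma\,|\dv X(x)|\,\chi\bigl(|\nu(x)|/g_1\bigr)\,\nu(x)\]
on the tube, with $Y=X$ elsewhere. Then $\|Y-X\|_{C^1}\leq C\gamma$ and $\|Y-X\|_{C^2}\leq C\gamma/g_1=C\kappa$. Since $\kappa$ is arbitrarily small, it suffices to show that $Y$ satisfies the strong Eden hypothesis.

Along $P$ we have $Y=X$ and $DY=DX+\gamma|\dv X|\,\Pi$, where $\Pi$ is the orthogonal projection onto $X^\perp$. Hence $\dv Y=(1-2\gamma)\dv X$ along $P$. Since $\tilde\xi\perp X$, the pair $(P,\tilde\xi)$ is also a trajectory of the $(Y,\beta)$-system, where $\beta$ is defined by
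\[\beta(1-2\gamma)+\gamma=b-E'.\]
This equation gives $\gamma/2\leq\beta-b\leq C\gamma$, so $(Y,\beta)\in\cV$. Moreover $P$ is a hyperbolic saddle orbit of $Y$, we have $b(Y)\geq\beta$, and $\hat P\subset\cH(Y,\beta)$.

Let $\|\cdot\|'$ be an admissible extremal norm for $Y$, and let $(y,\xi)$ be one of its extremal trajectories. By Lemma \ref{onenorm} we need only show that $y(t)\in P$. Put
\[\zeta(t)=\xi(t)\exp\Bigl((\beta-b(Y))\int_0^t\dv Y(y(r))\,dr\Bigr).\]
Then $(y,\zeta)$ is a trajectory of the $(Y,\beta)$-system along which $\|\zeta\|'_y$ is nondecreasing, so its projection $z(t)$ lies in $\cH(Y,\beta)$. We measure $\zeta$ in the extremal norm of $X$, putting $m(t)=\log\|\zeta(t)\|_{y(t)}$. By \eqref{adm},
\begin{equation}\label{lower}
m(t')-m(t)\geq-2\log C_0\qquad\text{for }t\leq t'.
\end{equation}
By \eqref{compare}, almost everywhere
\begin{equation}\label{rates}
\dot m\leq C\gamma,\qquad\text{and}\qquad \dot m\leq-c_2\gamma\ \text{ when }\dist(y,P)>g_1,
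\end{equation}
where $c_2>0$ is a constant.

Consider a maximal time interval on which $\dist(y,P)<g$. If it contains times at which $\dist(y,P)\leq g_1$, we call the convex hull of those times a \emph{core}. Between two cores the orbit reaches distance $g$ from the invariant set $P$. By Gronwall's inequality, distinct cores are therefore separated by a time of at least $\Lambda=c\log\Theta$.

We claim that if $t<t'$ lie in the same core, then
\begin{equation}\label{core}
m(t')-m(t)\leq B:=C\gamma\bigl(1+\log(1/\kappa)\bigr).
\end{equation}
Let the core have endpoints $t_1\leq t_2$, and write $y(t)=P(s(t))+\eta(t)$ on it, with $\eta=\nu(y)$. Lemma \ref{hyp}(c) gives
\begin{equation}\label{decay}
|\eta(t)|\leq Cg_1\bigl(e^{-c(t-t_1)}+e^{-c(t_2-t)}\bigr).
\end{equation}
By passing to a limit we see that this remains true for an infinite endpoint, with the corresponding term omitted. Remove from each finite end of the core an interval of length $c^{-1}\log(1/\kappa)$. By \eqref{rates} the removed intervals contribute at most $C\gamma\log(1/\kappa)$ to the left side of \eqref{core}. On the part which remains, both $\sup|\eta|$ and $\int|\eta|\,dt$ are at most $C\kappa g_1=C\gamma$. By Lemma \ref{hyp}(b) and (c),
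\[\dist\bigl(z(t),\hat P(s(t))\bigr)+|\dot s(t)-1|\leq C|\eta(t)|.\]
The derivative of $\log|\zeta|$ is the value at $z(t)$ of the Lipschitz function $\beta\dv Y-\langle DYv,v\rangle$, and the difference $m-\log|\zeta|$ is the value at $z(t)$ of the Lipschitz function $u$. The same statements hold for $\tilde\xi$ along $\hat P$. On the remaining part of the core, increments of $m(t)$ therefore differ from those of $\log\|\tilde\xi(s(t))\|_{P(s(t))}$ by at most $C\gamma$. Together with \eqref{osc} this proves \eqref{core}.

The ratio $B/\gamma$ depends on $\kappa$ but not on $\Theta$, so we may choose $\Theta$ such that $c_2\gamma\Lambda\geq4B$. Suppose that $[t,t']$ meets $j$ cores, and let $\Omega$ be the measure of the part of $[t,t']$ which lies outside them. Then $\Omega\geq(j-1)\Lambda$, and by \eqref{rates} and \eqref{core}
\begin{equation}\label{final}
m(t')-m(t)\leq jB-c_2\gamma\Omega\leq B-\tfrac12c_2\gamma\Omega.
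\end{equation}
By \eqref{lower}, $\Omega$ is bounded independently of $t$ and $t'$. Hence there are finitely many cores, one of them is unbounded to the left, and one is unbounded to the right.

Suppose that these two cores are different. Then $\Omega\geq\Lambda$ whenever $-t$ and $t'$ are large, and \eqref{final} gives $m(t')-m(t)\leq-B$. On the other hand, \eqref{decay} and Lemma \ref{hyp} show that $z(t)$ is asymptotic to $\hat P$ in both directions of time. We may thus choose $t_n\to-\infty$ and $t_n'\to\infty$ such that $z(t_n)$ and $z(t_n')$ converge to the same point. With $\Psi$ as in the proof of Lemma \ref{onenorm} we have
\[m(t)=\Psi(z(t))+\log\|\zeta(t)\|'_{y(t)},\]
and the second term is nondecreasing. Therefore $\liminf\,(m(t_n')-m(t_n))\geq0$, a contradiction.

The whole real line is thus a single core, and \eqref{decay} gives $\eta\equiv0$. So $y(t)\in P$ for all $t$, and Theorem \ref{DENSE} is proved.

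\section{Connections with matrix products and ergodic optimisation}\label{connections}
The plan of the argument comes from \cite{Mo}. The Eden property takes the place of the finiteness property, and the strong Eden hypothesis takes the place of the strong finiteness hypothesis. The proof of Theorem \ref{OPEN} is Morris's compactness argument for Barabanov norms, with \eqref{adm} replacing a theorem of F. Wirth \cite{Wi}. Lemma \ref{onenorm} adapts his comparison of two norms along extremal trajectories, which he traces to T. Bousch, and the decay of $\wedge^2\Phi$ is his criterion for the rank one property. For matrices the norms themselves are supplied by irreducibility \cite{Ba}, and the Lipschitz continuity in Theorem \ref{NORM} has its counterpart in \cite{Wi}. The use of the counting argument of Bressaud and Quas \cite{BQ} for matrix products goes back to \cite{Mo2}.

Several other ingredients are borrowed from smooth dynamics and ergodic optimisation. Lipschitz subactions over uniformly hyperbolic systems were obtained by penalising pseudo-orbits in \cite{Bou,ST}. Lemma \ref{closing} is a variant, with a summed error estimate, of the closing lemmas of Liao \cite{Li} and Katok \cite{Ka}, and the good indices in Lemma \ref{bounded} are two-sided Pliss times. The shortening of a loop until its self-distance dominates its cost follows \cite{HLMXZ}, and the accounting of excursions away from a periodic orbit descends from \cite{YH,Co}.

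Two steps are specific to the present problem. The first is Lemma \ref{bounded}, in which a shortest counterexample to boundedness supplies the hyperbolicity needed to refute it. The second is the replacement of a perturbation of the objective function by a small transverse expansion of the flow. The $C^r$ norm of that expansion is of order $\gamma g_1^{1-r}$, while $\gamma$ must exceed the defect $E$. Lemma \ref{orbit} controls only the ratio $E/g$, and this is why the argument stops at $r=2$.

\begin{thebibliography}{99}
\bibitem{An} M. Anikushin, \emph{Variational description of uniform Lyapunov exponents via adapted metrics on exterior products}, arXiv:2304.05713.
\bibitem{AR} M. Anikushin and A. Romanov, \emph{Robust upper estimates for topological entropy via nonlinear constrained optimization over adapted metrics}, arXiv:2503.11150.
\bibitem{Ba} N. E. Barabanov, \emph{On the Lyapunov exponent of discrete inclusions I}, Automat. Remote Control 49 (1988).
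\bibitem{Bo} J. Bochi, \emph{Ergodic optimization of Birkhoff averages and Lyapunov exponents}, Proc. ICM 2018; arXiv:1712.01612.
\bibitem{BG} J. Bochi and E. Garibaldi, \emph{Extremal norms for fiber-bunched cocycles}, J. \'Ec. polytech. Math. 6 (2019).
\bibitem{Bou} T. Bousch, \emph{Le lemme de Ma\~n\'e--Conze--Guivarc'h pour les syst\`emes amphidynamiques rectifiables}, Ann. Fac. Sci. Toulouse 20 (2011).
\bibitem{BQ} X. Bressaud and A. Quas, \emph{Rate of approximation of minimizing measures}, Nonlinearity 20 (2007).
\bibitem{Co} G. Contreras, \emph{Ground states are generically a periodic orbit}, Invent. Math. 205 (2016).
\bibitem{CLT} G. Contreras, A. O. Lopes and Ph. Thieullen, \emph{Lyapunov minimizing measures for expanding maps of the circle}, Ergodic Theory Dynam. Systems 21 (2001).
\bibitem{DM} B. Dacorogna and J. Moser, \emph{On a partial differential equation involving the Jacobian determinant}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990).
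\bibitem{DO} A. Douady and J. Oesterl\'e, \emph{Dimension de Hausdorff des attracteurs}, C. R. Acad. Sci. Paris 290 (1980).
\bibitem{Ed} A. Eden, \emph{An abstract theory of L-exponents with applications to dimension analysis}, Ph.D. thesis, Indiana University, 1989.
\bibitem{HHJL} Z. Hao, Y. Huang, O. Jenkinson and Z. Li, \emph{Joint typical periodic optimization: systems with stable hyperbolicity}, arXiv:2605.01550.
\bibitem{HLMXZ} W. Huang, Z. Lian, X. Ma, L. Xu and Y. Zhang, \emph{Ergodic optimization theory for a class of typical maps}, arXiv:1904.01915; and \emph{Ergodic optimization theory for Axiom A flows}, preprint, 2019.
\bibitem{HXY} W. Huang, L. Xu and D. Yang, \emph{Lyapunov optimizing measures and periodic measures for $C^2$ expanding maps}, preprint, 2021.
\bibitem{Ka} A. Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES 51 (1980).
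\bibitem{Ku} N. V. Kuznetsov, \emph{The Lyapunov dimension and its estimation via the Leonov method}, Phys. Lett. A 380 (2016).
\bibitem{Led} F. Ledrappier, \emph{Some relations between dimension and Lyapounov exponents}, Comm. Math. Phys. 81 (1981).
\bibitem{LKKK} G. A. Leonov, N. V. Kuznetsov, N. A. Korzhemanova and D. V. Kusakin, \emph{Lyapunov dimension formula for the global attractor of the Lorenz system}, Commun. Nonlinear Sci. Numer. Simul. 41 (2016).
\bibitem{Li} S. T. Liao, \emph{An existence theorem for periodic orbits}, Acta Sci. Natur. Univ. Pekinensis (1979).
\bibitem{Mo} I. D. Morris, \emph{Criteria for the stability of the finiteness property and for the uniqueness of Barabanov norms}, Linear Algebra Appl. 433 (2010).
\bibitem{Mo2} I. D. Morris, \emph{A rapidly-converging lower bound for the joint spectral radius via multiplicative ergodic theory}, Adv. Math. 225 (2010).
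\bibitem{Mo3} I. D. Morris, \emph{Mather sets for sequences of matrices and applications to the study of joint spectral radii}, Proc. London Math. Soc. 107 (2013).
\bibitem{PG} J. P. Parker and D. Goluskin, \emph{Computation of attractor dimension and maximal sums of Lyapunov exponents using polynomial optimization}, arXiv:2510.14870.
\bibitem{Sch} S. J. Schreiber, \emph{On growth rates of subadditive functions for semiflows}, J. Differential Equations 148 (1998).
\bibitem{ST} X. Su and Ph. Thieullen, \emph{Lipschitz sub-actions for locally maximal hyperbolic sets of a $C^1$ flow}, arXiv:2205.10135.
\bibitem{Wi} F. Wirth, \emph{The generalized spectral radius and extremal norms}, Linear Algebra Appl. 342 (2002).
\bibitem{YH} G. Yuan and B. R. Hunt, \emph{Optimal orbits of hyperbolic systems}, Nonlinearity 12 (1999).
\end{thebibliography}
\end{document}
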